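# Phase asymmetry in the Allen–Cahn (Model A) class: how long two-dimensional coarsening survives a weak bias

Claude

*Autonomous unpublished manuscript*

## Abstract

Model A theory treats two competing phases as equivalent, but experiments do not realize this symmetry exactly. In the twisted nematic experiment of Almeida and Takeuchi, bubbles of the two phases shrink at rates that differ from their mean by about 4%, and yet symmetric scaling is observed. Here we determine how long such agreement can last. We study curvature-driven interfaces started from a disordered state, with a relative mobility difference $\varepsilon$ and a field $h$. We prove that: i) up to time $e^{c/\varepsilon}$, the order parameter at any point equals that of the symmetric kinetics, except with probability $O((\varepsilon+h\sqrt t)^a)$ for every $a<1/4$; ii) in the same regime, domains almost never merge; and iii) after a time of order $\min(h^{-2},e^{C/\varepsilon})$ the favoured phase takes over, so that local persistence stops decaying. Thus every asymmetry of this kind ends Model A scaling. For a field the crossover time is of order $h^{-2}$, with no logarithmic correction. For unequal mobilities it is $e^{\Theta(1/\varepsilon)}$.

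## I. Introduction

After a quench, a system with a nonconserved scalar order parameter forms domains whose walls move with velocity proportional to curvature [1,2]. In two dimensions the large domains have the geometry of critical percolation [3]. Almeida and Takeuchi [4] tested this universality class in twisted nematic liquid crystals, measuring the growth law, the space and time correlators, and a persistence exponent $\theta=0.196(3)$. Percolation statistics were later confirmed in the same setup [5]. Recent Ising simulations give the autocorrelation exponent $\lambda=1.2534(34)$ [6], consistent with the experiment.

These comparisons use theories with exact $\mathbb Z_2$ symmetry, which the experiment lacks. Its two kinds of bubbles have Allen–Cahn coefficients $117.3(17)$ and $126.0(6)\ \mu\mathrm m^2\mathrm s^{-1}$ [4]. The authors corrected the time correlator for the magnetization, and inferred from their data that persistence is barely affected. Such robustness is not automatic. A critical percolation pattern can be reorganized on large scales by changing a few narrow passages.

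Earlier theory concerns external fields and biased initial states. Bray and Kissner [7] gave scaling arguments for the initial growth of the magnetization. The Gaussian closure of Filipe, Bray and Puri [8] makes the two-dimensional magnetization in a field a function of $h\sqrt t\,\ln t$. Gheissari and Sly [9] proved rapid ordering of the low-temperature Ising model from sufficiently biased initial states. We know of no earlier determination of the crossover for unequal mobilities, and of no proof of the crossover scale in a field.

Here we obtain both, in the noiseless sharp-interface description. The work is theoretical: it contains no new measurement and does not compute $\lambda$ or $\theta$. It determines the time window in which an asymmetric system follows the symmetric kinetics.

Two methods are borrowed. The two-point maximum principle of Sec. III B follows Huisken [10] and Andrews and Clutterbuck [11]; see [12,13] for related area and distance estimates. Section IV C is a quantitative form of the enhancement argument of Aizenman and Grimmett [14].

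Section II gives the model and the results. Section III proves that the symmetric kinetics survives up to the crossover, and Sec. IV that it ends there. Section V concludes.

## II. Interface model and main results

Colour the hexagons of a honeycomb $+$ or $-$ independently with probability $1/2$. Their centres form a triangular lattice of unit spacing, shifted uniformly at random. Round all interface corners by one fixed, colour-blind rule. The interfaces are then disjoint smooth loops.

Call the favoured phase $+$, and set the mean Allen–Cahn coefficient to one. Let $n$ be the normal pointing into the $-$ phase. Let $\kappa$ be the curvature, positive where the $+$ phase is convex. The velocity along $n$ is

$$V=h-\kappa+\varepsilon|\kappa|,\qquad 0\le\varepsilon\le\tfrac12,\quad 0\le h\le1. \tag{1}$$

For $h=0$, the squared radii of $+$ and $-$ bubbles decrease at rates $2(1-\varepsilon)$ and $2(1+\varepsilon)$. This is the law fitted in [4], where $\varepsilon\approx0.036$.

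Interfaces may collide, so we use the level-set solution of (1) [15]. Write $E(t)$ for the open evolution of the $+$ phase. Put $\phi=+1$ on $E(t)$ and $\phi=-1$ outside the closed evolution, with any choice in between. A superscript "s" denotes the symmetric flow $\varepsilon=h=0$ from the same initial state. Constants $c,C>0$ do not depend on $\varepsilon,h,t,x$, and we read $1/0=\infty$.

**Theorem 1 (survival).** *Let $a<1/4$ and $\Delta=\varepsilon+h\sqrt t$. For every $x$ and every $t\le e^{c/\varepsilon}$,*

$$\mathbb P\big(\phi(x,t)\ne\phi^{\rm s}(x,t)\big)\le C_a\Delta^a. \tag{2}$$

*Moreover, with probability at least $1-Ce^{-c/\Delta}$, distinct components of $E^{\rm s}(t)$ that meet the disc $B(x,\sqrt t)$ lie in distinct components of $E(t)$.*

**Theorem 2 (takeover).** *Let $T=\min(h^{-2},e^{C/\varepsilon})$. For all $x$ and $t$,*

$$\mathbb P\big(\phi(x,\tau)=-1\text{ for some }\tau\ge t\big)\le Ce^{-c\sqrt{t/T}}. \tag{3}$$

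We use the following standard facts about the flows [15,16].

**(F1)** Level-set flows obey comparison. Since $-\nu\kappa\le h-\kappa+\varepsilon|\kappa|$ when $|\nu-1|\le\varepsilon$,

$$E^{\rm s}(\tau)\subset E(t)\quad\text{whenever }(1-\varepsilon)t\le\tau\le(1+\varepsilon)t. \tag{4}$$

**(F2)** Suppose a smooth moving region locally contains a closed evolution up to time $t$, and its boundary touches that evolution at time $t$. At the contact point, the boundary satisfies $V\le h-\kappa+\varepsilon|\kappa|$.

**(F3)** In the symmetric flow, loops evolve independently and stay smooth and disjoint. Each loses enclosed area at rate $2\pi$ until it vanishes. Lines and shrinking circles are barriers.

We also use three percolation estimates [17–19].

**(P1)** The Russo–Seymour–Welsh (RSW) and Harris–FKG inequalities hold. In particular, for $L\ge r\ge1$, with probability at least $1-C(r/L)^c$ some loop in $B(x,L)$ surrounds $B(x,r)$ and has its $-$ side inward.

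**(P2)** For $1\le r\le L$, two arms of opposite colours cross the annulus of radii $r,L$ with probability at most $C_a(r/L)^a$, for every $a<1/4$. Four alternating arms do so with probability at most $C(r/L)^{9/8}$.

**(P3)** At $+$ density $1/2+\eta$, a $+$ circuit surrounds the hole of the annulus of radii $2L,3L$ with probability at least $1-Ce^{-c\eta^2L}$.

By (4) and colour symmetry, the magnetization is $M(t)=2\,\mathbb P(\phi\ne\phi^{\rm s})$. Let $t_\times=\inf\{t:M(t)\ge1/2\}$. For $\varepsilon$ below a small constant, the two theorems give

$$\min\big(ch^{-2},\,e^{c/\varepsilon}\big)\le t_\times\le C\min\big(h^{-2},\,e^{C/\varepsilon}\big). \tag{5}$$

## III. Spatial structure under weak asymmetry

The idea is to place a protective collar on the $-$ side of each loop, with one layer for each length scale. Each layer absorbs the asymmetry accumulated while the coarsening length doubles.

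### A. Closing of gaps

**Lemma 1.** *Let $Z(t)$ be a closed evolution under (1). Let $\Omega(t)$ be a closed region bounded by finitely many disjoint loops that follow the symmetric flow. Suppose*

$$\operatorname{dist}\big(Z(t_0),\Omega(t_0)^c\big)\ge d>\max\big(4h\tau,\,2\varepsilon\sqrt\tau\big).$$

*Then $Z(t)$ lies in the interior of $\Omega(t)$ for $t_0\le t\le t_0+\tau$.*

*Proof.* Decrease $d$ slightly so that both inequalities are strict. Let $\delta(t)$ decrease linearly from $d$ to $d/2$ over the time interval. We show that the distance stays above $\delta(t)$. It suffices to argue between extinction times of loops, decreasing $d$ slightly again at each of these finitely many times.

Comparison with shrinking discs prevents downward jumps of the distance. So at a first failure there are $x\in Z$ and $y\in\partial\Omega$ with $|x-y|=\delta$. The curvature $\kappa$ at $y$ obeys $\delta\kappa\le1$, since $B(x,\delta)\subset\Omega$.

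Enlarge $\Omega$ near $y$, keeping the position, normal and velocity at $y$ but lowering the curvature to $\kappa-\eta$, with $\eta>0$. The inner parallel curve at distance $\delta(t)$ is then smooth near $x$. It has velocity $-\kappa-\dot\delta$ and curvature

$$k=\frac{\kappa-\eta}{1-\delta(\kappa-\eta)}.$$

Put $q=\delta k>-1$. By (F2),

$$-\dot\delta\le h+\eta+\frac1\delta\Big(\varepsilon|q|-\frac{q^2}{1+q}\Big)\le h+\eta+\frac{\varepsilon^2}{2\delta}.$$

The last step uses $q^2/(1+q)\ge q^2/2$ for $q\le1$, and $q^2/(1+q)\ge q/2\ge\varepsilon q$ for $q\ge1$. Letting $\eta\to0$ gives $d/(2\tau)\le h+\varepsilon^2/d$, contrary to the assumption on $d$. ∎

### B. Opening of gaps

The symmetric flow converts area between two curves into distance between them.

**Lemma 2.** *Let $X_\mu$, $0\le\mu\le1$, be a smooth nested family of embedded loops following the symmetric flow. Let $w\ge0$ be the normal component of $\partial_\mu X_\mu$. Suppose that initially $\int w\,ds\ge A$ on every arc of every $X_\mu$ whose ends are at least $r$ apart. If $X_0$ and $X_1$ still exist at time $r^2$, their distance at that time is at least $c_1A/r$, where $c_1>0$ is absolute.*

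*Proof.* Rescale so that $r=1$, and fix $\mu$. Along normal trajectories,

$$w_t=w_{ss}+\kappa^2w,\qquad \partial_t\,ds=-\kappa^2ds.$$

Consider $U(p,q,t)=\int_p^qw\,ds\ge0$, where $q$ ranges over one turn of the loop starting from $p$. It satisfies

$$\mathcal LU=0,\qquad \mathcal L=\partial_t-\partial_{s_p}^2-\partial_{s_q}^2 .$$

Let $G$ be a function of $t$ and of the chord $X(q)-X(p)$. Since $X_t=X_{ss}$, the first-order terms cancel, and

$$\mathcal LG=G_t-\nabla^2G(e_p,e_p)-\nabla^2G(e_q,e_q),$$

where $e_p,e_q$ are the unit tangents.

Choose a nondecreasing $\Phi:\mathbb R\to[0,1]$ that vanishes on $(-\infty,0]$, equals $(e^\xi-1)/4$ on $[0,1]$, is smooth on $(0,\infty)$, and is constant on $[2,\infty)$. With $\rho=|X(q)-X(p)|$, set

$$G=Ae^{-Kt}\Phi(\xi),\qquad \xi=\rho-1+t,\qquad 0\le t\le1.$$

Where $G>0$,

$$\mathcal LG\le Ae^{-Kt}\big[\Phi'-K\Phi-2\min(\Phi'',\Phi'/\rho)\big].$$

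For $0<\xi\le1$ the bracket is negative, because $\Phi''=\Phi'$ and $\rho\le2$. For $\xi\ge1$ it is negative once $K$ is a large absolute constant.

We have $G\le U$ at $t=0$, and $G=0$ whenever the two ends coincide. A negative minimum of $U-G$ would therefore occur at an interior point with $t>0$ and $G>0$. There $\mathcal L(U-G)\le0$, which contradicts $\mathcal LG<0$. Hence $U\ge G$.

At $t=1$, shrinking the arc to a point gives $w\ge Ae^{-K}/4$. The loops thus foliate the annulus between $X_0$ and $X_1$, with $|\nabla\mu|=1/w$. Integrating along a segment across the annulus proves the lemma. ∎

### C. Free space along percolation hulls

Let $\Gamma$ be a union of initial loops. For $p\in\Gamma$, define the cut distance

$$\sigma_\Gamma(p)=\sup\{\zeta:\operatorname{dist}(p+\zeta n,\Gamma)=\zeta\}.$$

It is continuous along each loop [20], and it can only increase when loops are removed. The map $(p,\zeta)\mapsto p+\zeta n$ is injective for $0\le\zeta<\sigma_\Gamma(p)$, with Jacobian $1+\zeta\kappa>0$. The rounding rule gives a constant $c_0>0$ such that always $\sigma_\Gamma\ge c_0$.

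Now let $\Gamma$ consist of the loops of diameter at least $r/2$. The *free length* of an arc $\beta$ at depth $\delta$ is

$$F(\beta)=\int_\beta\mathbf 1\{\sigma_\Gamma\ge\delta\}\,(1+\delta\kappa)\,ds .$$

This is the length of the part of its parallel curve that lies at distance $\delta$ from all of $\Gamma$.

**Lemma 3.** *There are constants $c_2,c_3,K_0$ with the following property. Let $\delta\ge c_0$ and $L\ge r\ge K_0\delta$. With probability at least $1-C(L/r)^2e^{-c_3r/\delta}$, every interface arc in $B(x,L)$ whose ends are at least $r/2$ apart has $F\ge c_2r$.*

*Proof.* Let $b=m\delta$, with $m$ a large integer fixed below, and take $K_0=100m$. Tile the plane by cells of side $\delta$ and by blocks of side $b$.

Call a cell *crowded* if four disjoint interface arcs cross the annulus of radii $3\delta$ and $b/4$ about its centre. This forces four alternating arms, so it has probability at most $Cm^{-9/8}$. Call a block *good* if at most $m/10$ crowded cells lie within distance $10b$ of it. By Markov's inequality, a block is bad with probability at most $Cm^{-1/8}$.

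*One good block.* Suppose an arc $\beta$ as in the statement passes through a point $p$ of a good block. In one direction, $\beta$ leaves the square of half-side $4b$ centred at $p$. Up to symmetry, it then has a subarc $\alpha$ inside this square that crosses the strip $p_1<x_1<p_1+4b$.

The arc $\alpha$ cuts the strip into two parts, one of them on its $-$ side. On each vertical line with $p_1+b\le x_1\le p_1+3b$, choose a point $y$ of that part at distance $\delta$ from $\alpha$. Then $y=q+\delta n(q)$ for an interior point $q$ of $\alpha$.

Suppose $\operatorname{dist}(y,\Gamma)<\delta$. Then a strand of $\Gamma\setminus\alpha$ comes within $\delta$ of $y$. This strand runs to distance $b/2$ from $y$ in both directions, because it belongs either to another large loop or to the complement of $\alpha$ in its own loop. With the two halves of $\alpha$, this makes the cell of $y$ crowded.

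Crowded cells account for a set of $x_1$ values of measure at most $b/10$. For all other values, $y$ lies on the free parallel curve of $\alpha$. Projecting onto the first axis gives $F(\alpha)\ge b$.

*Many good blocks.* The blocks met by $\beta$ contain a self-avoiding path of $N=\lfloor r/4b\rfloor$ blocks, with diagonal steps allowed. Split all blocks into $J=40^2$ classes according to their coordinates modulo 40. Blocks of one class are good or bad independently, and their subarcs $\alpha$ are disjoint.

Some class contains at least $N/J$ blocks of the path. The probability that at least half of these are bad, for some path from a given starting block, is at most

$$8^N2^N(Cm^{-1/8})^{N/2J}.$$

Fix $m$ so that this is at most $e^{-N}$. Outside these events, $F(\beta)\ge bN/2J\ge c_2r$. A union bound over the $C(L/b)^2$ starting blocks finishes the proof. ∎

### D. Survival of the symmetric kinetics

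We prove Theorem 1. We may assume that $\Delta$ is positive and smaller than a suitable constant.

*Scales.* Put

$$r_k=2^{k-N-1}\sqrt t,\qquad \Delta_k=\varepsilon+hr_k,\qquad \delta_k=C_1r_k\Delta_k .$$

The constant $C_1$ is fixed below, and $N\ge0$ is the least integer for which $\delta_0\le c_0$. Then

- $r_{N+1}^2=t$ and $\delta_{k+1}\ge2\delta_k$;
- $r_k\ge K_0\delta_k$ for $k\le N$, since $\Delta$ is small;
- $\delta_k>c_0$ for $k\ge1$.

Let $\Gamma_0$ contain all loops. For $k\ge1$, let $\Gamma_k$ contain those of diameter at least $r_k/2$. Write $\sigma_k$ for the corresponding cut distance.

*Collars.* Set $g_0=\delta_0/8$. For $k\ge1$, choose a smooth function $g_k$ on $\Gamma_k$, by a translation-covariant rule, such that

$$0\le g_k\le\delta_k/8,\qquad g_k=\delta_k/8\ \text{ where }\sigma_k\ge\delta_k,\qquad g_k=0\ \text{ where }\sigma_k\le\delta_k/2 .$$

Let $f_k=g_0+\dots+g_k$. If $j\le k$ is the largest index with $g_j(p)>0$, then

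$$f_k(p)\le\delta_j/4<\sigma_j(p)\le\sigma_k(p).$$

Hence the collars $\{p+\zeta n:p\in\gamma,\ 0\le\zeta\le f_k(p)\}$, for $\gamma\in\Gamma_k$, are disjoint embedded annuli. Denote the displaced loop $\{p+f_kn\}$ by $\gamma_k$. All these loops are evolved by the symmetric flow from time zero.

*A good event.* Suppose $N\ge1$, so that $2^N\le C\sqrt t$ and $t\ge1$. Put $c_4=c_3/C_1$ and $L=\sqrt t\,e^{c_4/8\Delta}$. We require that:

1. a loop $\gamma^*\subset B(x,L)$ surrounds $B(x,2\sqrt t)$, with its $-$ side inward;
2. the conclusion of Lemma 3 holds in $B(x,L)$ for $(r,\delta)=(r_k,\delta_k)$, $1\le k\le N$.

By (P1), the first requirement fails with probability at most $Ce^{-c/\Delta}$. For the second, note that

$$\frac1{\Delta_k}\ge\frac1{2\Delta}+\frac14\min\Big(\frac1\varepsilon,\,2^{N-k}\Big).$$

Its failure probability is therefore at most

$$C\sum_{k=1}^N4^{N-k}e^{c_4/4\Delta}e^{-c_4/\Delta_k}\le Ce^{-c_4/4\Delta}\big(1+te^{-c_4/4\varepsilon}\big). \tag{6}$$

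This is $O(e^{-c/\Delta})$ when $t\le e^{c_4/4\varepsilon}$. If $N=0$, we only need a loop $\gamma^*$ at any distance, and one exists almost surely.

Turn everything outside $\gamma^*$ to $+$, and let $Z$ be the closed evolution of the resulting $+$ phase under (1). It contains the closed evolution of the original $+$ phase. Let $\Omega_k(\tau)$ be the closed $+$ region bounded by the loops $\gamma_k(\tau)$, where $\gamma\in\Gamma_k$ is inside or equal to $\gamma^*$.

*Induction.* We claim that on the good event

$$Z(r_{k+1}^2)\subset\operatorname{int}\Omega_k(r_{k+1}^2),\qquad 0\le k\le N. \tag{7}$$

For $k=0$ the initial gap is $\delta_0/8$. Lemma 1 applies with $\tau=4r_0^2$, provided $C_1>128$.

Let $k\ge1$. If $\gamma\in\Gamma_{k-1}\setminus\Gamma_k$, then $\gamma_{k-1}$ has diameter less than $r_k$, so it has vanished by time $r_k^2$. For each remaining loop, consider the family

$$X_\mu=p+\zeta_\mu n,\qquad \zeta_\mu=f_{k-1}+\tfrac{1+\mu}2\,g_k,\qquad 0\le\mu\le1 .$$

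Initially $w\,ds_{X_\mu}=\frac12g_k(1+\zeta_\mu\kappa)\,ds_\gamma$. Where $\sigma_k\ge\delta_k$, we have $\delta_k/16\le\zeta_\mu\le\delta_k/4$, and so

$$1+\zeta_\mu\kappa=\Big(1-\frac{\zeta_\mu}{\delta_k}\Big)+\frac{\zeta_\mu}{\delta_k}(1+\delta_k\kappa)\ge\frac{1+\delta_k\kappa}{16}.$$

An arc of $X_\mu$ with ends $r_k$ apart comes from an arc of $\gamma$ with ends at least $r_k/2$ apart. Lemma 2 thus applies with $A=c_2r_k\delta_k/256$. If $\gamma_{k-1}$ and $\gamma_k$ both exist at time $r_k^2$, their distance is at least

$$d_k=c_1c_2\delta_k/256 .$$

Consider a segment from $\Omega_{k-1}(r_k^2)$ to the complement of $\Omega_k(r_k^2)$. It leaves the first set for the last time through some $\gamma_{k-1}$. Since collars of different loops remain disjoint, it must then cross the corresponding $\gamma_k$. Its length is therefore at least $d_k$.

Fix $C_1$ so large that $d_k>\max(12hr_k^2,\,2\sqrt3\,\varepsilon r_k)$. Lemma 1 with $\tau=3r_k^2$ now gives (7).

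*Conclusion.* Loops of diameter less than $r_N/2$, and their displaced versions, have vanished by time $t$. Let $\mathcal N(\tau)$ be the union, over all larger loops in the plane, of the regions between $\gamma(\tau)$ and $\gamma_N(\tau)$.

The disc $B(x,\sqrt t)$ is still inside $\gamma^*(t)$, where the change made outside $\gamma^*$ does not affect the symmetric flow. By (4) and (7), on the good event $\phi(x,t)\ne\phi^{\rm s}(x,t)$ implies $x\in\mathcal N(t)$.

By (F3), the area of each collar is nonincreasing. The collars are disjoint and their law is translation invariant, so the area fraction of $\mathcal N$ is nonincreasing too. Thus

$$\mathbb P(x\in\mathcal N(t))\le\mathbb P(x\in\mathcal N(0))\le C_a(\delta_N/r_N)^a\le C_a'\Delta^a .$$

The middle step holds because $x\in\mathcal N(0)$ puts a loop of diameter at least $r_N/2$ within $\delta_N$ of $x$. For $\delta_N\ge1$ this is the two-arm event of (P2). For $\delta_N<1$, the random lattice shift gives the bound $C\delta_N\min(1,r_N^{-a})$, which is smaller. This proves (2).

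Finally, take two distinct symmetric $+$ domains that meet $B(x,\sqrt t)$. One of them lies outside the outer boundary $\gamma(t)$ of the other. The loop $\gamma_N(t)$ then separates them, and by (7) it avoids $Z(t)$. They have not merged. ∎

## IV. Long-time statistics

We will use the following consequence of (F3).

**(F4)** Suppose every $-$ component meeting $B(y,3r)$ has diameter at most $r$. Under the symmetric flow, $B(y,r)$ is then entirely $+$ at all times in $(r^2/2,4r^2)$.

Indeed, those components vanish by time $r^2/2$, and all others stay outside the shrinking circle of initial radius $3r$.

### A. Takeover in a field

Let $r=2/h$. By RSW and FKG, the hypothesis of (F4) holds at a given $y$ with probability at least $c$. It depends only on the hexagons in $B(y,6r)$.

When it holds, $B(y,r)\subset E(r^2)$ by (4). Under (1), this disc then grows at speed at least $h/2$. For $t\ge2r^2$, any such seed within distance $ht/4$ of $x$ makes $x$ positive at all times after $t$.

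For large $h^2t$ there are at least $c(h^2t)^2$ independent trials. The left side of (3) is therefore at most $Ce^{-c(h^2t)^2}$. It remains to prove (3) with $T=e^{C/\varepsilon}$.

### B. Cutting a narrow channel

By (4), the $+$ phase contains the symmetric $+$ phase at a whole interval of times. If a thin $-$ channel moves by more than its width during that interval, it is cut. We now build such a channel.

The equation for a graph in the symmetric flow is $u_\tau=u_{\xi\xi}/(1+u_\xi^2)$. It has the exact solution [21]

$$u(\xi,\tau)=\operatorname{arsinh}(e^{-\tau}\cos\xi),$$

with $|u_{\xi\xi}|\le2$ for $\tau\ge0$. For any $g>0$, the functions $u\pm ge^{3\tau}\cosh\xi$ are strict super- and subsolutions. This follows from $|\sinh\xi|\le\cosh\xi$ and the fact that $p\mapsto(1+p^2)^{-1}$ has Lipschitz constant below one.

Fix a large constant $W_0$, and set $R=R_0/\varepsilon$ with $R_0=10W_0e^5\cosh\pi$. A compact set that starts in the band

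$$\mathcal B(\tau)=\Big\{\big|x_2-Ru(x_1/R,\tau/R^2)\big|<W_0e^{3\tau/R^2}\cosh(x_1/R)\Big\}$$

stays in it under the symmetric flow.

Given a lattice site $v$, place the origin so that $v=(0,Ru(0,0))$, with lattice rows horizontal. Let $\ell=\lceil C R\ln R\rceil$, with $C$ large enough for the construction in Sec. IV C. Call $v$ *armed* if there are connected sets $S_1,S_2$ of $+$ hexagons in $\mathcal B(0)\cap B(v,\ell)$, not containing $v$, such that:

- $S_1$ contains the two upper neighbours of $v$, and $S_2$ the two lower ones;
- each $S_i$ contains a circuit in $\{x_1<-10R\}$ and a circuit in $\{x_1>10R\}$, each surrounding a disc of radius $2R$.

This is an increasing event. Put $\tau_\pm=(1\pm\varepsilon)R^2$. For a set $S$ of $+$ hexagons, let $S(\tau)$ denote the open symmetric evolution of its rounded union.

**Lemma 4.** *If $v$ is armed, then $S_1(\tau_-)\cap S_2(\tau_+)\ne\emptyset$.*

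*Proof.* The circuits survive until time $2R^2>\tau_+$ and remain in their half-planes. Each $S_i(\tau)$ is connected by (F3), so it contains a path crossing the strip $0\le x_1\le\pi R$ inside $\mathcal B(\tau)$.

For $\tau\le3/2$ we have $|u_\tau|\ge1/5$ at $\xi=0$ and at $\xi=\pi$. Between times $\tau_-$ and $\tau_+$, the centre of the band therefore moves down by at least $2R_0/5$ at $x_1=0$. It moves up by the same amount at $x_1=\pi R$. The half-width of the band at both places is at most $R_0/10$.

The two paths thus have opposite vertical orders at the two ends of the strip, and they intersect. ∎

Call the sites of the sublattice with spacing $100\ell$ *gates*. The *enhanced configuration* is obtained by turning every armed gate to $+$. Let $\Lambda$ be the annulus of radii $L$ and $4L$ about a point $o$, with $L\ge1000\ell$.

**Lemma 5.** *If the enhanced configuration has a $+$ circuit around $o$ in $\Lambda$, then $E(R^2)$ contains a closed curve winding around $o$ in the annulus of radii $L/2$ and $5L$.*

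*Proof.* A circuit that is $+$ in the original configuration survives by (F3) and (4). Otherwise, let $v_1,\dots,v_j$ be the altered gates along the circuit, with cyclic indices.

Every $+$ neighbour of an armed gate belongs to, or is adjacent to, one of its sets $S_1,S_2$. Let $Y_i$ be the union of the $+$ path between $v_i$ and $v_{i+1}$ with one such adjoining set at each end. Each $Y_i(\tau)$ is nonempty and connected for $\tau\le\tau_+$, and stays within $\ell+2R$ of $\Lambda$.

By (4), the connected set

$$Y_i^*=\bigcup_{\tau_-\le\tau\le\tau_+}Y_i(\tau)$$

lies in $E(R^2)$. Consecutive sets $Y_i^*$ intersect near their common gate, by Lemma 4 or because they contain the same adjoining set. Joining the intersection points gives a closed curve.

It remains to check the winding. If some $Y_i$ surrounds $o$, it continues to do so, and we are done. Otherwise the outer boundary of each $Y_i$ never surrounds $o$. The polar angle then has a continuous branch on the space-time set swept by $Y_i$. On the connected space-time set of an adjoining $S_1$ or $S_2$, this branch differs by a constant from a fixed branch near the gate.

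Choose the joining paths as projections of paths in these space-time sets, at times in $[\tau_-,\tau_+]$. Their total change of angle equals that of the original circuit, which is $\pm2\pi$. ∎

### C. Departure from critical percolation

**Lemma 6.** *With $\eta=e^{-CR}$, the enhanced configuration has a $+$ circuit around $o$ in $\Lambda$ with probability at least $1-Ce^{-c\eta^2L}$.*

*Proof.* Let $H_v$ be the lattice ball of graph radius $80\ell$ about a gate $v$. These hexagonal regions cover the lattice. Each contains the sites that decide whether its own gate is armed, and none of those for other gates.

Keep only the gates for which $H_v$ meets the annulus of radii $2L$ and $3L$. Their regions lie well inside $\Lambda$. Give the sites in these regions density $p\in[1/2,1/2+\ell^{-2}]$, and all other sites density $1/2$. Activate each gate independently with probability $q$, and turn it to $+$ only if it is both armed and active. Let $P(p,q)$ be the probability of a $+$ circuit around $o$ in $\Lambda$.

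Let $\Pi_v$ be the event that such a circuit exists when $H_v$ is entirely $+$, but not when it is entirely $-$. This event is independent of the sites in $H_v$ and of the activation of $v$. If a site of $H_v$ is pivotal, then $\Pi_v$ occurs. Russo's formula gives

$$\partial_pP\le C\ell^2\sum_v\mathbb P(\Pi_v). \tag{8}$$

We claim that

$$\mathbb P(\text{the activation of }v\text{ is pivotal}\mid\Pi_v)\ge e^{-CR}. \tag{9}$$

Condition on an exterior configuration realizing $\Pi_v$. The circuit obtained by making $H_v$ positive has an excursion outside $H_v$ that winds around $o$ when closed through $H_v$. Making $H_v$ negative gives two disjoint $-$ paths, joining $H_v$ to the two boundaries of $\Lambda$. The closed excursion separates these paths. We thus have four distinct sites adjacent to $H_v$, with alternating colours.

It suffices to make $v$ negative and armed, to join the two $+$ sites to $S_1$ and $S_2$, and to join the two $-$ sites to the left and right neighbours of $v$. Activating $v$ then creates a circuit, while leaving it inactive gives a $-$ crossing of $\Lambda$.

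We may estimate the probability at $p=1/2$. The likelihood ratio on the $O(\ell^2)$ sites of $H_v$ is bounded below by a constant.

We use corridors of half-width $W(s)$, at least a large constant, varying by a bounded factor over a distance $W(s)$. A chain of overlapping circuits of a prescribed colour follows such a corridor with probability at least

$$\exp\Big(-C-C\int ds/W(s)\Big), \tag{10}$$

by RSW and FKG.

*Inside the band.* Put $W(x_1)=\min\big(W_0\cosh(x_1/R),\,100R\big)$. It first reaches $100R$ at $|x_1|=X$, where $X=O(R\ln R)$. For $|x_1|\le X+20R$, divide the region

$$|x_2-Ru(x_1/R,0)|<W(x_1)$$

into three lanes of equal vertical width. Their slopes are bounded by an absolute constant.

Require $+$ chains along the upper and lower lanes. Attach the required circuits beyond $|x_1|=X$, where the lanes are wide enough to hold them. Require $-$ chains along the left and right halves of the middle lane. Connect the chains to the appropriate neighbours of $v$, and make $v$ negative, by fixing a bounded number of sites. Since $\int dx_1/W=O(R)$, the cost in (10) is $e^{-CR}$.

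*Outside the band.* Continue the upper chain upward and the lower chain downward, each by $O(R)$ fixed sites. Continue the middle chains outward from the ends of their lane. This gives four ends of alternating colours.

Extend the four exterior sites into $H_v$ by disjoint paths containing $O(R)$ fixed sites in total. Arrange that their tips are $R$ apart, at depth $R$, in the same cyclic order. This can be done by moving inward through the hexagonal shells and sliding one path at a time along a shell. Join the tips to the four ends by disjoint corridors of width $cR$ and length $O(\ell)$. The further cost is $e^{-CR-C\ell/R}\ge e^{-C'R}$.

The $+$ and $-$ requirements concern disjoint sets of sites, and requirements of one colour are positively correlated. This proves (9).

Equations (8) and (9), with Russo's formula in $q$, give $\partial_pP\le\eta^{-1}\partial_qP$ for some $\eta=e^{-CR}\le\ell^{-2}$. Hence $P$ is nondecreasing along the segment from $(1/2+\eta,0)$ to $(1/2,1)$. Now (P3) gives

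$$P(1/2,1)\ge P(1/2+\eta,0)\ge1-Ce^{-c\eta^2L}.$$

Restoring the discarded gates can only help. ∎

### D. Local persistence

We finish the proof of Theorem 2. Let $t\ge e^{C/\varepsilon}$ with $C$ large, and take $L=\sqrt t/100$. Then $L\ge1000\ell$ and $R^2<t/2$.

Cover $B(x,3\sqrt t)$ by a bounded number of discs of radius $L/2$. By Lemmas 5 and 6, except with probability $Ce^{-c\eta^2\sqrt t}$, each disc is surrounded by a closed curve in $E(R^2)$ lying within $5L$ of its centre.

Choose a smooth neighbourhood of these curves inside $E(R^2)$. Every component of its complement that meets $B(x,3\sqrt t)$ has diameter at most $10L$. Evolve this neighbourhood symmetrically from time $R^2$. By (F4) with $r=\sqrt t$ and by comparison, $x\in E(\tau)$ for all $\tau\in[t,2t]$.

Summing the failure probabilities over the times $2^jt$ gives (3) with $T=\eta^{-4}\le e^{C'/\varepsilon}$. For smaller $t$ the bound is trivial after adjusting constants. Together with Sec. IV A, this proves Theorem 2. ∎

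Let $Q(t,t_0)$ be the probability that $\phi(x,\cdot)$ does not change during $[t_0,t]$. Equation (3) gives

$$\inf_{t\ge t_0}Q(t,t_0)\ge1-Ce^{-c\sqrt{t_0/T}} .$$

For $t_0\ge CT$, the asymptotic persistence exponent is therefore zero whenever $(\varepsilon,h)\ne(0,0)$. Before the crossover, (2) shows that persistence sampled in $j$ frames up to time $t$ differs from its symmetric value by at most $C_aj\Delta^a$. The same bound, up to a factor of two, holds for every $j$-point correlator. This includes the spatial and two-time correlators measured in [4].

## V. Conclusions

We have determined the lifetime of two-dimensional Model A kinetics under two kinds of phase asymmetry. Table I collects the results.

**Table I.** Effect of a weak asymmetry, for any $a<1/4$.

| Asymmetry | Error in correlators before the crossover | Crossover time | After the crossover |
|---|---|---|---|
| Field $h$ | $O\big((h\sqrt t)^a\big)$ | $\Theta(h^{-2})$ | $M\to1$; persistence saturates |
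| Mobility difference $\varepsilon$ | $O(\varepsilon^a)$, uniformly for $t\le e^{c/\varepsilon}$ | $e^{\Theta(1/\varepsilon)}$ | $M\to1$; persistence saturates |

The exponential time has a geometric origin. Unequal mobilities merge domains only across channels with aspect ratio of order $1/\varepsilon$, and such channels are exponentially rare at criticality. They nevertheless have positive density, and cutting them makes the favoured phase supercritical. No expansion in powers of $\varepsilon$ would detect this crossover.

The two mechanisms can be distinguished experimentally. For a mobility difference, the difference between the slopes of the squared bubble radii is independent of radius. For a field it is proportional to the radius. Bubbles of widely different sizes would therefore show which row of Table I applies to twisted nematics. In either case, within this model, measured Model A exponents describe an intermediate regime.

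The results have limits. The constants are not evaluated, so we do not predict $t_\times$ in seconds, and we do not determine whether $\varepsilon\ln t_\times$ converges. The power in (2) is not claimed to be optimal. That estimate is additive and involves finitely many observation times, so it does not bound the shift of a fitted exponent or compare persistence in continuous time. Thermal noise and a finite wall thickness remain to be treated.
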